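\documentclass[12pt]{amsart}
\usepackage[top=25mm, bottom=25mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\X{\mathcal X}
\def\ZZ{\mathcal Z}
\def\PP{\mathcal P}
\def\w{\omega}
\def\ep{\epsilon}
\def\Ent{\operatorname{Ent}}

\begin{document}

\title[Polynomial Furstenberg joinings: a short proof]
{A short proof of the structure and convergence theorems for polynomial Furstenberg joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given of the theorem of Huang, Shao and Ye on the ergodic decomposition of polynomial Furstenberg joinings, including the splitting of the components into a pro-nilsystem and a Bernoulli system in the non-linear case. Ergodicity of the components is read off from the fact that polynomial ergodic averages converge uniformly in the position of the averaging interval.

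Their mean convergence theorem for two non-commuting transformations, one of zero entropy, is also reproved. Here joinings and Pinsker factors are replaced by one application of Jensen's inequality to a Riesz product.

Moreover, their description of the Furstenberg systems of $\big(f(T^{p(n)}x)\big)_{n\in\Z}$ is recovered.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is called {\em integral} when it maps integer points to integers, and polynomials are {\em essentially distinct} when no two of them differ by a constant. The letter $I$ stands for a finite interval of $\Z$, and $\E_{n\in I}$ for the average over $I$. A limit as $|I|\to\infty$ is always meant uniformly in the position of $I$.

By a {\em system} $(X,\X,\mu,T)$ we mean a compact metric space with a Borel probability measure and an invertible measure preserving Borel map, which need not be continuous. Elements of $L^\infty(\mu)$ are represented by bounded Borel functions. We take them real, as the complex case follows by linearity. We write $Tf=f\circ T$ and $\mu(f)=\int f\,d\mu$.

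\subsection{Furstenberg joinings}

In his proof of Szemer\'edi's theorem, Furstenberg \cite{F77} averaged the diagonal measure of $X^d$ along the powers of $T\times T^2\times\cdots\times T^d$. The limit measure governs the averages of $T^nf_1\cdots T^{dn}f_d$. These averages converge in $L^2$ by the work of Host and Kra \cite{HK05} and of Ziegler \cite{Z}, and the result was extended to polynomial iterates in \cite{HK05b,L2}. The ergodic components of Furstenberg's measure were described in \cite[Theorem D]{HSY19}.

\subsection{The polynomial version}

Let $(X,\X,\mu,T)$ be ergodic and let $\A=\{p_1,\ldots,p_d\}$ consist of non-constant integral polynomials. On $\Omega=(X^d)^\Z$ we have the shift $\sigma$ and the map $T^\infty$, which applies $T$ to every coordinate. Huang, Shao and Ye \cite{HSY} attach to $x\in X$ the point
$$\w_x=\big(T^{p_1(k)}x,\ldots,T^{p_d(k)}x\big)_{k\in\Z}\in\Omega,$$
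and define the {\em polynomial Furstenberg joining} as the weak$^*$ limit
$$\mu_\A^{(\infty)}=\lim_{N\to\infty}\int_X\E_{n\in[0,N)}\,\delta_{\sigma^n\w_x}\,d\mu(x).$$

\subsection{Main results}

We give new proofs of the following results of \cite{HSY}. The first two form the structure theorem, which is Theorems 6.1, 6.3 and 6.4 there.

\begin{itemize}
\item[$\blacklozenge$] One has $\mu_\A^{(\infty)}=\int_X\lambda_x\,d\mu(x)$, where the measures $\lambda_x$ are ergodic under $\sigma$ and represent the $L^2$ limits of the polynomial ergodic averages. The measure $\mu_\A^{(\infty)}$ is ergodic under $\langle T^\infty,\sigma\rangle$ (Theorems \ref{thm-limit} and \ref{thm-erg}).

\item[$\blacklozenge$] When every $p_i$ has degree at least $2$, almost every $(\Omega,\lambda_x,\sigma)$ is isomorphic to the product of an $\infty$-step pro-nilsystem and a Bernoulli system. Each linear polynomial contributes a skew product coordinate instead (Theorem \ref{thm-structure}).

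\item[$\blacktriangledown$] Suppose that $T$ and $S$ are ergodic on $(X,\X,\mu)$, not necessarily commuting, and that $h_\mu(T)=0$. For non-zero integers $c_i$, integral polynomials $p_j$ of degree at least $2$, and bounded functions $f_i,g_j$, the averages of
$$T^{c_1n}f_1\cdots T^{c_mn}f_m\cdot S^{p_1(n)}g_1\cdots S^{p_d(n)}g_d$$
converge in $L^2(\mu)$ (Theorem \ref{thm-mean}).

\item[$\blacktriangle$] For $\deg p\ge2$, along suitable subsequences and for almost every $x$, the Furstenberg system of $\big(f(T^{p(n)}x)\big)_{n\in\Z}$ is the product of an $\infty$-step pro-nilsystem and a Bernoulli system (Theorem \ref{thm-F}).
\end{itemize}

The case $m=d=1$ of the third result is due to Frantzikinakis and Host \cite{FH}, and a variant with several commuting maps in place of $S$ is due to Xiao \cite{Xiao}. The fourth result concerns a problem from \cite{Fr22}.

In \cite{HSY} the ergodicity of $\lambda_x$ is reached by showing that the $\sigma$-invariant sets come from the pro-nilfactor, decomposing the joining on that factor with the help of a companion paper, and lifting the decomposition through Weiss's relative Jewett--Krieger theorem. We need none of these steps. The Birkhoff averages of $\lambda_x$ are polynomial ergodic averages over shifted intervals, and these are known to converge uniformly in the shift. This gives ergodicity at once, by a criterion that goes back to Oxtoby \cite{Ox}. The Bernoulli part is then split off by Rohlin's theorem, as in \cite{HSY}.

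For the convergence theorem we keep the order of reductions of \cite{FH,HSY}: first the $g_j$, then the $f_i$ are replaced by functions on nilsystems. In those papers the first reduction passes through Furstenberg systems, their Pinsker factors and a disjointness theorem, and in \cite{HSY} also through the structure theorem. Here it follows from an elementary inequality, Lemma \ref{lem-ent}. The product used in that lemma comes from Azuma \cite{Az}, and the idea of playing such a bound against entropy appears in Tao's work on the Chowla and Sarnak conjectures \cite{Tao12,Tao16}. The second reduction uses the local seminorms of \cite{HK09}, as does \cite[Appendix B]{HSY}, but the chain of seminorm estimates there is replaced by a single appeal to Leibman's theorem in several variables.

For the first three results we rely only on standard ergodic theory and on the facts listed in Section \ref{sec-pre}, all of which are also used in \cite{HSY}. The fourth needs in addition a theorem of Thouvenot, as it does in \cite{HSY}. We do not revisit the description of the support of $\mu_\A^{(\infty)}$ or the conditional pointwise results of that paper.

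\subsection{Organization of the paper}

Section \ref{sec-pre} lists the known results that we quote. The measures $\lambda_x$ are constructed in Section \ref{sec-joining} and analysed in Section \ref{sec-decomp}. Section \ref{sec-conv} proves the convergence theorem and does not depend on those two sections. Section \ref{sec-F} treats Furstenberg systems, and Section \ref{sec-Q} contains a question.

\section{Preliminaries}\label{sec-pre}

This section fixes terminology and states the results taken from the literature.

\subsection{Nilsystems and nilsequences}

A {\em $k$-step nilsystem} $(Y,R)$ is a translation $R$ of a compact homogeneous space $Y=G/\Gamma$, where $G$ is a $k$-step nilpotent Lie group and $\Gamma$ is discrete. It carries the Haar measure. For $y\in Y$ and $\Phi\in C(Y)$, we call $(\Phi(R^ny))_{n\in\Z}$ a {\em $k$-step nilsequence}. Both notions are stable under finite products.

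Orbit closures in nilsystems are uniquely ergodic nilsystems, and polynomial orbits are continuous images of linear ones. We use these two facts in the following combined form.

\begin{thm}[{\cite[Proposition 3.14]{L1}, \cite[Chapters 11 and 14]{HK18}}]\label{thm-nil}
Let $(Y,R)$ be a nilsystem, $y\in Y$, and let $p_1,\ldots,p_d$ be integral polynomials. There are a uniquely ergodic nilsystem $(W,Q)$, a point $w\in W$ and a continuous map $\eta:W\to Y^d$ with
$$(R^{p_1(n)}y,\ldots,R^{p_d(n)}y)=\eta(Q^nw)\qquad(n\in\Z).$$
\end{thm}

In particular, $(\Phi(R^{p(n)}y))_n$ is a nilsequence, and the averages of a nilsequence over $I$ converge as $|I|\to\infty$.

\subsection{Pro-nilsystems}\label{sub-pronil}

For an ergodic system $(X,\X,\mu,T)$, let $\ZZ=\ZZ(T)$ be the $\sigma$-algebra generated by all the factors that are nilsystems. We write $f\perp\ZZ$ for $\E(f|\ZZ)=0$. By the structure theorem of \cite{HK05}, $\ZZ$ is the join of the Host--Kra factors, and $f\perp\ZZ$ exactly when all Host--Kra seminorms of $f$ vanish. The system is an {\em $\infty$-step pro-nilsystem} if $\ZZ=\X$. This property passes to factors, since lifting a function does not change its seminorms.

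Countably many factor maps $\pi_r:X\to Y_r$ onto nilsystems suffice to generate $\ZZ$. So the corresponding factor can be realized as $(Z,\nu,T)$, where $Z=\prod_rY_r$ and $T$ is the product of the translations. By a {\em nilfunction} we mean a continuous function of finitely many $\pi_r$. Nilfunctions are dense in $L^2(\ZZ)$. If $f$ is one and $p$ is an integral polynomial, then $(f(T^{p(n)}x))_n$ is a nilsequence for a.e.\ $x$.

\begin{thm}[{Rohlin, see \cite[Theorem 3.18]{Gl}}]\label{thm-Rohlin}
Up to isomorphism, $X=Z\times U$, $\mu=\nu\times\rho$ and $T(z,u)=(Tz,\alpha(z)u)$. Here $\rho$ is a probability measure on a compact metric space $U$, and $\alpha$ is a measurable map from $Z$ to the automorphisms of $(U,\rho)$.
\end{thm}

\subsection{Multiple polynomial ergodic theorem}

\begin{thm}[{Host--Kra \cite{HK05b}, Leibman \cite[Theorems 1 and 3]{L2}}]\label{thm-L}
Let $(X,\X,\mu,T)$ be ergodic, let $q_1,\ldots,q_l:\Z^r\to\Z$ be polynomials and let $f_1,\ldots,f_l\in L^\infty(\mu)$.
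\begin{enumerate}
\item The averages of $T^{q_1(\mathbf n)}f_1\cdots T^{q_l(\mathbf n)}f_l$ along any F{\o}lner sequence of $\Z^r$ converge in $L^2(\mu)$.
\item If the $q_i$ are non-constant and essentially distinct, and $f_i\perp\ZZ$ for some $i$, then the limit is $0$.
\end{enumerate}
\end{thm}

Any sequence of intervals with lengths tending to infinity is a F{\o}lner sequence, and two such sequences can be interlaced. So for $r=1$ the convergence holds as $|I|\to\infty$. For polynomials as in (2), replacing each $f_i$ by $\E(f_i|\ZZ)$ leaves the limit unchanged, by multilinearity.

\subsection{Sequences orthogonal to nilsequences}

\begin{thm}[{\cite[Proposition 2.2 and Corollary 2.14]{HK09}}]\label{thm-HK}
Let $(a_n)$ be a bounded real sequence, $k\ge2$, and $|I_N|\to\infty$. Assume that
$$\gamma_h=\lim_{N\to\infty}\E_{n\in I_N}\prod_{\ep\in\{0,1\}^k}a_{n+\ep\cdot h}$$
exists for all $h\in\Z^k$. Then $\lim_{K\to\infty}\E_{h\in[0,K)^k}\gamma_h$ exists. If it is $0$, then $\E_{n\in I_N}a_n\phi_n\to0$ for every $(k-1)$-step nilsequence $(\phi_n)$.
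\end{thm}

\section{Polynomial Furstenberg joinings}\label{sec-joining}

In this section the measures $\lambda_x$ are constructed. Here and in Section \ref{sec-decomp}, $(X,\X,\mu,T)$ is ergodic and $\A=\{p_1,\ldots,p_d\}$ is any family of non-constant integral polynomials.

\subsection{Notation}

Put $D=\{1,\ldots,d\}\times\Z$, so that $\Omega=X^D$. For $j=(i,k)\in D$ let $q_j(n)=p_i(n+k)$. Then $\sigma^n\w_x=(T^{q_j(n)}x)_{j\in D}$. A {\em product function} has the form $F(\w)=\prod_{j\in E}f_j(\w_j)$, with $E\subset D$ finite and each $f_j$ bounded and Borel. For any bounded Borel function $F$ on $\Omega$ set
$$A_IF(x)=\E_{n\in I}F(\sigma^n\w_x).$$
For a product function this is the polynomial ergodic average $\E_{n\in I}\prod_{j\in E}T^{q_j(n)}f_j$.

\subsection{The measures $\lambda_x$}

\begin{thm}\label{thm-limit}
There is a measurable family $(\lambda_x)_{x\in X}$ of $\sigma$-invariant probability measures on $\Omega$ such that
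\begin{equation}\label{eq-unif}
\lim_{|I|\to\infty}\int_X\big|A_IF(x)-\lambda_x(F)\big|^2\,d\mu(x)=0
\end{equation}
whenever $F$ is continuous or a product function. One has $\mu_\A^{(\infty)}=\int\lambda_x\,d\mu(x)$, and all one-dimensional marginals of this measure equal $\mu$. Moreover, for some sequence $N_r\to\infty$ and a.e.\ $x$,
\begin{equation}\label{eq-gen}
\lambda_x=\lim_{r\to\infty}\E_{n\in[0,N_r)}\delta_{\sigma^n\w_x}\qquad\text{weak}^*.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm-L}(1) and the Stone--Weierstrass theorem, $A_IF$ converges in $L^2(\mu)$ as $|I|\to\infty$ for every $F\in C(\Omega)$. Choose $N_r$ so that $A_{[0,N_r)}F$ converges a.e.\ for all $F$ in a countable dense subset of $C(\Omega)$. Then the limit \eqref{eq-gen} exists a.e.\ and is $\sigma$-invariant, and we take it as the definition of $\lambda_x$. This gives \eqref{eq-unif} for continuous $F$. Integrating in $x$ gives the formula for $\mu_\A^{(\infty)}$, and taking $F(\w)=f(\w_j)$ identifies its marginals.

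Now consider a product function whose factors are bounded by $1$. If one factor $f$ is replaced by $f'$, then $A_IF$ changes by at most $\|f-f'\|_2$ in $L^2(\mu)$. So does $x\mapsto\lambda_x(F)$, by the Cauchy--Schwarz inequality and the statement on marginals. Approximating the factors by continuous functions bounded by $1$ proves \eqref{eq-unif} for $F$.
\end{proof}

A measure on $\Omega$ is determined by countably many product functions. Hence \eqref{eq-unif} determines $\lambda_x$ for a.e.\ $x$, and the construction is functorial in the following sense.

\begin{lem}\label{lem-fun}
Let $\theta:X\to X'$ be a factor map, and let $\theta^D:X^D\to X'^D$ apply $\theta$ to each coordinate. Then $\theta^D_*\lambda_x=\lambda'_{\theta x}$ for a.e.\ $x$, where $\lambda'$ is the family attached to $X'$.
\end{lem}

\begin{proof}
If $F$ is a product function on $X'^D$, then $F\circ\theta^D$ is one on $X^D$, and $A_I(F\circ\theta^D)=(A_IF)\circ\theta$ a.e. Let $|I|\to\infty$.
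\end{proof}

Taking $\theta=T$ gives $T^\infty_*\lambda_x=\lambda_{Tx}$ a.e. If $\theta$ is an isomorphism, it is injective on a set $X_0$ of full measure. The statement on marginals gives $\lambda_x(X_0^D)=1$ a.e., so $\theta^D$ is an isomorphism for almost every $\lambda_x$. We may therefore work in any model of $X$.

\section{The ergodic decomposition of $\mu_\A^{(\infty)}$}\label{sec-decomp}

In this section we show that the measures $\lambda_x$ are ergodic, and then determine their structure.

\subsection{Ergodicity}

\begin{thm}\label{thm-erg}
For a.e.\ $x$ the measure $\lambda_x$ is ergodic under $\sigma$. The measure $\mu_\A^{(\infty)}$ is ergodic under $\langle T^\infty,\sigma\rangle$.
\end{thm}

\begin{proof}
For $F\in C(\Omega)$ put $F_K=\E_{h\in[0,K)}F\circ\sigma^h$, so that $F_K(\sigma^n\w_x)=A_{[n,n+K)}F(x)$. For fixed $x$, the function $|F_K-\lambda_x(F)|^2$ is continuous on $\Omega$. By \eqref{eq-gen} and bounded convergence,
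$$\int_X\!\int_\Omega|F_K-\lambda_x(F)|^2\,d\lambda_x\,d\mu(x)
=\lim_{r\to\infty}\E_{n\in[0,N_r)}\int_X\big|A_{[n,n+K)}F(x)-\lambda_x(F)\big|^2d\mu(x).$$
By \eqref{eq-unif}, the right side tends to $0$ as $K\to\infty$. By von Neumann's theorem, $F_K$ converges in $L^2(\lambda_x)$ to the projection of $F$ on the $\sigma$-invariant functions. So for a.e.\ $x$ this projection is the constant $\lambda_x(F)$. Letting $F$ run through a countable dense set proves the first assertion.

Let $B\subset\Omega$ be invariant under $\sigma$ and $T^\infty$ modulo $\mu_\A^{(\infty)}$. For a.e.\ $x$ we have $\lambda_x(B)\in\{0,1\}$ and $\lambda_{Tx}(B)=\lambda_x((T^\infty)^{-1}B)=\lambda_x(B)$. As $T$ is ergodic, $\lambda_x(B)$ is a.e.\ constant, and so $\mu_\A^{(\infty)}(B)\in\{0,1\}$.
\end{proof}

\subsection{Polynomial orbits in nilsystems}

Let $(\kappa_z)_{z\in Z}$ be the measures on $Z^D$ that Theorem \ref{thm-limit} attaches to the factor $(Z,\nu,T)$ of Subsection \ref{sub-pronil}.

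\begin{lem}\label{lem-pronil}
For $\nu$-a.e.\ $z$, the system $(Z^D,\kappa_z,\sigma)$ is an $\infty$-step pro-nilsystem.
\end{lem}

\begin{proof}
Fix $z$ such that $\kappa_z$ is ergodic and satisfies \eqref{eq-gen}. Let $y$ be the projection of $z$ to the nilsystem $Y=Y_1\times\cdots\times Y_r$, and take $W,Q,w,\eta$ from Theorem \ref{thm-nil}. The continuous map $v\mapsto(\eta(Q^kv))_{k\in\Z}$ from $W$ to $Y^D$ intertwines $Q$ with $\sigma$ and sends $w$ to $\w_y$. By unique ergodicity and \eqref{eq-gen}, it sends the Haar measure of $W$ to the projection of $\kappa_z$ on $Y^D$. This projection is thus a factor of an ergodic nilsystem, and so it is a pro-nilsystem. As $r$ varies, these projections generate the Borel $\sigma$-algebra of $Z^D$.
\end{proof}

\subsection{The structure of the components}

We first discard the redundant coordinates. Call $p_i$ and $p_{i'}$ equivalent if $p_{i'}(n)-p_i(n+k)$ is constant for some $k\in\Z$. Renumber so that $p_1,\ldots,p_e$ represent the equivalence classes, and so that the linear ones among them are $p_1,\ldots,p_s$, with slopes $a_1,\ldots,a_s$. Put
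$$J=\{(i,0):1\le i\le s\}\cup\{(i,k):s<i\le e,\ k\in\Z\}.$$
If $\deg p\ge2$ and $k\ne0$, then $p(n+k)-p(n)$ is not constant. Hence for each $j\in D$ there is exactly one $j'\in J$ such that $q_j-q_{j'}$ is a constant, which we denote by $t_j$. In particular the $q_j$ with $j\in J$ are essentially distinct.

On $X^J=X^s\times(X^{e-s})^\Z$ let $\widetilde\sigma=T^{a_1}\times\cdots\times T^{a_s}\times\sigma$, and use the same symbol on $Z^J$. Let $\widetilde\lambda_x$ and $\widetilde\kappa_z$ be the projections of $\lambda_x$ and $\kappa_z$ to the coordinates in $J$. Under the condition $(\spadesuit)$ of \cite{HSY} one has $e=d$, and $\widetilde\lambda_x$ is the measure written $\widetilde\mu^{(\infty)}_{\A,x}$ there.

\begin{thm}\label{thm-structure}
Write $X=Z\times U$ as in Theorem \ref{thm-Rohlin}. For a.e.\ $x=(z,u)$ the following hold.
\begin{enumerate}
\item The projection is an isomorphism from $(\Omega,\lambda_x,\sigma)$ to $(X^J,\widetilde\lambda_x,\widetilde\sigma)$.
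\item The system $(Z^J,\widetilde\kappa_z,\widetilde\sigma)$ is an $\infty$-step pro-nilsystem.
\item On $X^J=Z^J\times U^J$ one has $\widetilde\lambda_x=\widetilde\kappa_z\times\rho^J$.
\end{enumerate}
In particular, if $\deg p_i\ge2$ for all $i$, then $(\Omega,\lambda_x,\sigma)$ is isomorphic to the product of the $\infty$-step pro-nilsystem $((Z^e)^\Z,\widetilde\kappa_z,\sigma)$ and the Bernoulli system $((U^e)^\Z,(\rho^e)^\Z,\sigma)$.
\end{thm}

\begin{proof}
(1) For $f\in C(X)$ and $j\in D$, the function $(f(\w_j)-f(T^{t_j}\w_{j'}))^2$ is a linear combination of product functions and vanishes at every point $\sigma^n\w_x$. By \eqref{eq-unif}, its $\lambda_x$-integral is $0$ for a.e.\ $x$. Using countably many $f$ that separate points, we see that almost every $\lambda_x$ is carried by the set where $\w_j=T^{t_j}\w_{j'}$ for all $j$. On this set the projection is injective and intertwines $\sigma$ with $\widetilde\sigma$.

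(2) Apply (1) to the system $Z$ and use Lemma \ref{lem-pronil}.

(3) Let $E\subset J$ be finite, and for $j\in E$ let $f_j(z,u)=\phi_j(z)\psi_j(u)$ with $\phi_j\in C(Z)$ and $\psi_j\in C(U)$. Then $\E(f_j|\ZZ)=\rho(\psi_j)\,\phi_j$. By Theorem \ref{thm-L}(2), the limit of $\E_{n\in I}\prod_{j\in E}T^{q_j(n)}f_j$ is unchanged when every $f_j$ is replaced by this conditional expectation. Evaluating the two limits by \eqref{eq-unif}, on $X$ and on $Z$, we get
$$\widetilde\lambda_x\Big(\bigotimes_{j\in E}f_j\Big)=\widetilde\kappa_z\Big(\bigotimes_{j\in E}\phi_j\Big)\prod_{j\in E}\rho(\psi_j)\qquad\text{for a.e. }x=(z,u).$$
Countably many such functions determine a measure on $X^J$, so (3) follows.

Finally, if $s=0$ then $\widetilde\sigma$ is the product of the shifts of $(Z^e)^\Z$ and $(U^e)^\Z$.
\end{proof}

\begin{rem}
For general $s$, the map $\widetilde\sigma$ acts on $U^J=U^s\times(U^{e-s})^\Z$ through the cocycles of $T^{a_1},\ldots,T^{a_s}$ in the first $s$ coordinates, and by the shift in the others. This is the skew product description of \cite[Theorem 6.4]{HSY}. By (1), Theorem \ref{thm-erg} also holds for the measures $\widetilde\lambda_x$ and their integral.
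\end{rem}

\section{A convergence theorem}\label{sec-conv}

This section is devoted to the averages without commutativity. Throughout it, $T$ and $S$ are ergodic transformations of $(X,\X,\mu)$ with $h_\mu(T)=0$. We are given $c_1,\ldots,c_m\in\Z\setminus\{0\}$, integral polynomials $p_1,\ldots,p_d$ of degree at least $2$, and $f_i,g_j\in L^\infty(\mu)$. Put
$$a_n=\prod_{i=1}^mT^{c_in}f_i,\qquad b_n=\prod_{j=1}^dS^{p_j(n)}g_j.$$
After merging factors and scaling, we assume that the $c_i$ are distinct, that the $p_j$ are essentially distinct, and that all the functions are bounded by $1$.

\subsection{An entropy inequality}

We write $\mathbf E$ for expectation and $\Ent$ for Shannon entropy.

\begin{lem}\label{lem-ent}
Let $\xi_1,\ldots,\xi_K$ and $w_1,\ldots,w_K$ be random variables with values in $[-1,1]$, where $w=(w_1,\ldots,w_K)$ takes finitely many values. Put
$$\delta=\sum_{\emptyset\ne E\subset\{1,\ldots,K\}}\Big|\mathbf E\prod_{h\in E}\xi_h\Big|.$$
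Then for $0<t\le\frac12$,
$$\frac1K\,\mathbf E\sum_{h=1}^Kw_h\xi_h\le t+\frac{\Ent(w)+\delta}{tK}.$$
\end{lem}

\begin{proof}
For $v\in[-1,1]^K$ let $R_v=\prod_h(1+tv_h\xi_h)>0$. Expanding the product gives $\mathbf ER_v\le1+\delta$. Let $P(v)$ be the probability that $w=v$. By Jensen's inequality, and since $P(w)R_w\le\sum_vP(v)R_v$,
$$\mathbf E\log R_w-\Ent(w)=\mathbf E\log\big(P(w)R_w\big)\le\log\sum_vP(v)\,\mathbf ER_v\le\delta.$$
On the other hand, $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$, so $\log R_w\ge t\sum_hw_h\xi_h-t^2K$.
\end{proof}

\subsection{Reduction to pro-nilfactors}

\begin{prop}\label{prop-g}
If $g_j\perp\ZZ(S)$ for some $j$, then $\E_{n\in I}a_nb_n\to0$ in $L^2(\mu)$ as $|I|\to\infty$.
\end{prop}

\begin{proof}
By uniform approximation, we may assume that all $f_i$ are measurable with respect to a finite partition $\PP$.

As the degrees are at least $2$, for each pair $(i,j)$ at most one integer $k$ makes $p_i(n+k)-p_j(n)$ constant. Let $L$ be a positive integer exceeding the absolute values of all these $k$. Then the polynomials $p_j(n+Lh)$, for $1\le j\le d$ and $h\in\Z$, are essentially distinct. By Theorem \ref{thm-L}(2), for every finite non-empty $E\subset\Z$,
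\begin{equation}\label{eq-corr}
\lim_{|I|\to\infty}\E_{n\in I}\int\prod_{h\in E}b_{n+Lh}\,d\mu=0.
\end{equation}

Fix $K$ and $t$. Given $I$, let $\varepsilon(x)\in\{\pm1\}$ be the sign of $\E_{n\in I}a_n(x)b_n(x)$. Choose $(n,x)\in I\times X$ at random, according to the product of the uniform measure and $\mu$, and set
$$\xi_h=b_{n+Lh}(x),\qquad w_h=\varepsilon(x)\,a_{n+Lh}(x)\qquad(1\le h\le K).$$
Translating $I$ by $Lh$ changes the average of $a_nb_n$ by at most $2LK/|I|$. Therefore
$$\big\|\E_{n\in I}a_nb_n\big\|_1\le\frac1K\,\mathbf E\sum_{h=1}^Kw_h\xi_h+\frac{2LK}{|I|}.$$

Let $M=LK\max_i|c_i|$ and $\PP_M=\bigvee_{|k|\le M}T^{-k}\PP$. The vector $w$ is determined by $\varepsilon(x)$ and by the atoms of $\PP_M$ that contain $T^{c_1n}x,\ldots,T^{c_mn}x$. Each of these $m$ random points has distribution $\mu$, so $\Ent(w)\le\log2+mH_\mu(\PP_M)$. By \eqref{eq-corr}, the number $\delta$ of Lemma \ref{lem-ent} tends to $0$ as $|I|\to\infty$. The lemma now gives
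$$\limsup_{|I|\to\infty}\big\|\E_{n\in I}a_nb_n\big\|_1\le t+\frac{\log2+mH_\mu(\PP_M)}{tK}.$$
Since $h_\mu(T)=0$, we have $H_\mu(\PP_M)=o(K)$. Let $K\to\infty$ and then $t\to0$. The averages are bounded, so convergence to $0$ in $L^1$ implies it in $L^2$.
\end{proof}

\begin{prop}\label{prop-f}
Suppose that $(b_n(x))_n$ is a nilsequence for a.e.\ $x$ and that $f_i\perp\ZZ(T)$ for some $i$. Then $\E_{n\in I}a_nb_n\to0$ in $L^2(\mu)$ as $|I|\to\infty$.
\end{prop}

\begin{proof}
It is enough to show that every sequence $(I_N)$ with $|I_N|\to\infty$ has a subsequence along which the averages tend to $0$ a.e. For $k\ge2$ and $h\in\Z^k$ put
$$\Delta(n,h)=\prod_{\ep\in\{0,1\}^k}a_{n+\ep\cdot h}=\prod_{\ep\in\{0,1\}^k}\prod_{i=1}^mT^{c_i(n+\ep\cdot h)}f_i.$$
By Theorem \ref{thm-L}(1), $\E_{n\in I_N}\Delta(n,h)$ has a limit $\gamma_h$ in $L^2(\mu)$. Pass to a subsequence along which the convergence also holds a.e., for all $k$ and $h$.

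Fix $k$. For each $K$ choose $N(K)\ge K$ such that $\|\E_{n\in I_{N(K)}}\Delta(n,h)-\gamma_h\|_2\le1/K$ for all $h\in[0,K)^k$. The boxes $I_{N(K)}\times[0,K)^k$ form a F{\o}lner sequence of $\Z^{k+1}$. The linear forms $c_i(n+\ep\cdot h)$ in the variables $(n,h)$ are non-zero and distinct. So Theorem \ref{thm-L}(2) gives $\E_{h\in[0,K)^k}\gamma_h\to0$ in $L^2(\mu)$.

By Theorem \ref{thm-HK} the same averages converge a.e., and their limit must be $0$. This holds for every $k$. Hence for a.e.\ $x$, Theorem \ref{thm-HK} gives $\E_{n\in I_N}a_n(x)\phi_n\to0$ for all nilsequences $(\phi_n)$ at once. Take $\phi_n=b_n(x)$.
\end{proof}

\subsection{Mean convergence}

\begin{thm}\label{thm-mean}
Let $T$ and $S$ be ergodic on $(X,\X,\mu)$ with $h_\mu(T)=0$. Let $c_1,\ldots,c_m$ be non-zero integers, and let $p_1,\ldots,p_d$ be integral polynomials of degree at least $2$. For all $f_i,g_j\in L^\infty(\mu)$, the averages
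$$\E_{n\in I}\,T^{c_1n}f_1\cdots T^{c_mn}f_m\cdot S^{p_1(n)}g_1\cdots S^{p_d(n)}g_d$$
converge in $L^2(\mu)$ as $|I|\to\infty$.
\end{thm}

\begin{proof}
The averages are linear in each function. When the other functions are fixed, they depend continuously on it in the $L^2$ norm, uniformly in $I$. So the functions may be approximated in $L^2$, one at a time.

By Proposition \ref{prop-g} we may take every $g_j$ to be $\ZZ(S)$-measurable, and then to be a nilfunction for $S$. Now $(b_n(x))_n$ is a nilsequence for a.e.\ $x$. By Proposition \ref{prop-f} we may take every $f_i$ to be $\ZZ(T)$-measurable, and then to be a nilfunction for $T$. Now $(a_n(x)b_n(x))_n$ is a nilsequence for a.e.\ $x$. Its averages converge by Theorem \ref{thm-nil}, and bounded convergence finishes the proof.
\end{proof}

\section{Relations with Furstenberg systems}\label{sec-F}

In this section we deduce the last of the main results. The argument is that of \cite[Section 8]{HSY}, except that \eqref{eq-unif} makes a special topological model unnecessary.

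Let $y$ be a sequence with values in a compact set $B$. If $\E_{n\in[1,N_k]}\delta_{\sigma^ny}$ converges weak$^*$, then the shift on $B^\Z$ with the limit measure is the {\em Furstenberg system} of $y$ along $(N_k)$. A Bernoulli system is allowed to be trivial.

\begin{thm}[Thouvenot \cite{Th}]\label{thm-Th}
The class of products of an ergodic zero entropy system with a Bernoulli system is closed under taking factors.
\end{thm}

\begin{thm}\label{thm-F}
Let $(X,\X,\mu,T)$ be ergodic, $f\in L^\infty(\mu)$, and let $p$ be an integral polynomial with $\deg p\ge2$. Every increasing sequence $(N_k)$ of positive integers has a subsequence along which, for a.e.\ $x$, the Furstenberg system of $(f(T^{p(n)}x))_{n\in\Z}$ exists, is ergodic, and is isomorphic to the product of an $\infty$-step pro-nilsystem and a Bernoulli system.
\end{thm}

\begin{proof}
Take $\A=\{p\}$ and a compact set $B$ containing the range of $f$. Let $\hat f:X^\Z\to B^\Z$ apply $f$ to each coordinate. If $G$ is a continuous product function on $B^\Z$, then $G\circ\hat f$ is a product function on $X^\Z$. By \eqref{eq-unif} and a diagonal argument over countably many $G$, there is a subsequence along which the Furstenberg system of $\hat f(\w_x)$ is $(B^\Z,\hat f_*\lambda_x,\sigma)$ for a.e.\ $x$.

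By Theorems \ref{thm-erg} and \ref{thm-structure}, this system is ergodic and is a factor of a product $V\times V'$, with $V$ a pro-nilsystem and $V'$ Bernoulli. As $V$ has zero entropy, Theorem \ref{thm-Th} writes it as $V_1\times V_1'$, with $V_1$ of zero entropy and $V_1'$ Bernoulli. The Pinsker factor of $V\times V'$ is $V$ \cite[Theorem 18.13]{Gl}. So $V_1$ is a factor of $V$, and hence a pro-nilsystem.
\end{proof}

\section{A question}\label{sec-Q}

The construction of $\lambda_x$ and the proof of its ergodicity use only mean convergence as $|I|\to\infty$. By the F{\o}lner form \cite{ZK} of Walsh's theorem \cite{W}, they remain valid for the points $(T_1^{p_1(k)}x,\ldots,T_d^{p_d(k)}x)_{k\in\Z}$, where $T_1,\ldots,T_d$ commute. The proof of Theorem \ref{thm-structure} does not carry over, since it rests on Theorem \ref{thm-L}(2).

\begin{ques}
For commuting $T_1,\ldots,T_d$ and non-linear integral polynomials $p_1,\ldots,p_d$, is almost every $(\Omega,\lambda_x,\sigma)$ still the product of an $\infty$-step pro-nilsystem and a Bernoulli system?
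\end{ques}

\begin{thebibliography}{99}

\bibitem{Az} K. Azuma, {\em Weighted sums of certain dependent random variables}, T\^ohoku Math. J. {\bf 19} (1967), 357--367.

\bibitem{Fr22} N. Frantzikinakis, {\em Furstenberg systems of Hardy field sequences and applications}, Ergodic Theory Dynam. Systems {\bf 42} (2022).

\bibitem{FH} N. Frantzikinakis and B. Host, {\em Multiple recurrence and convergence without commutativity}, J. Lond. Math. Soc. {\bf 107} (2023); arXiv:2111.01518.

\bibitem{F77} H. Furstenberg, {\em Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. {\bf 31} (1977), 204--256.

\bibitem{Gl} E. Glasner, {\em Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{HK05} B. Host and B. Kra, {\em Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. {\bf 161} (2005), 397--488.

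\bibitem{HK05b} B. Host and B. Kra, {\em Convergence of polynomial ergodic averages}, Israel J. Math. {\bf 149} (2005), 1--19.

\bibitem{HK09} B. Host and B. Kra, {\em Uniformity seminorms on $\ell^\infty$ and applications}, J. Anal. Math. {\bf 108} (2009), 219--276.

\bibitem{HK18} B. Host and B. Kra, {\em Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HSY19} W. Huang, S. Shao and X. Ye, {\em Pointwise convergence of multiple ergodic averages and strictly ergodic models}, J. Anal. Math. {\bf 139} (2019), 265--305.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, {\em Polynomial Furstenberg joinings and its applications}, arXiv:2301.07881.

\bibitem{L1} A. Leibman, {\em Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems {\bf 25} (2005), 201--213.

\bibitem{L2} A. Leibman, {\em Convergence of multiple ergodic averages along polynomials of several variables}, Israel J. Math. {\bf 146} (2005), 303--315.

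\bibitem{Ox} J. C. Oxtoby, {\em Ergodic sets}, Bull. Amer. Math. Soc. {\bf 58} (1952), 116--136.

\bibitem{Tao12} T. Tao, {\em The Chowla conjecture and the Sarnak conjecture}, blog post, What's new, 2012.

\bibitem{Tao16} T. Tao, {\em The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi {\bf 4} (2016), e8.

\bibitem{Th} J.-P. Thouvenot, {\em Une classe de syst\`emes pour lesquels la conjecture de Pinsker est vraie}, Israel J. Math. {\bf 21} (1975), 208--214.

\bibitem{W} M. Walsh, {\em Norm convergence of nilpotent ergodic averages}, Ann. of Math. {\bf 175} (2012), 1667--1688.

\bibitem{Xiao} R. Xiao, {\em Multilinear Wiener--Wintner type ergodic averages and its application}, arXiv:2303.02676.

\bibitem{Z} T. Ziegler, {\em Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. {\bf 20} (2007), 53--97.

\bibitem{ZK} P. Zorin-Kranich, {\em Norm convergence of multiple ergodic averages on amenable groups}, J. Anal. Math. {\bf 130} (2016), 219--241.

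\end{thebibliography}

\end{document}
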